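\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\newtheorem{thm}{Theorem}

\title{An elementary proof of the Breuer--Major theorem in total variation for $\mathbb{D}^{1,2}$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Angst, Dalmao and Poly proved that the Breuer--Major Central Limit Theorem holds in total variation for every function of the Gaussian Sobolev space $\mathbb D^{1,2}$, whatever its Hermite rank. Their argument uses the sharp gradient of Malliavin calculus, Arcones' limit theorem for sequences of Gaussian vectors, and hypercontractivity. This note gives a short proof which needs none of these tools and assumes no limit theorem. Stein's method leads to an explicit random bilinear form. Since the form is nonnegative, it is enough to study it on a pair of Hermite polynomials, and there its variance is controlled by one application of H\"older's inequality.
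\end{abstract}

\section{Framework and main result}\label{sec.intro}

Let $(X_k)_{k\ge1}$ be a stationary Gaussian sequence of standard normal variables. We write $\E[X_kX_\ell]=\rho(k-\ell)$, so that $\rho$ is an even function on $\Z$ with $|\rho|\le 1$. Let $\gamma$ be the standard Gaussian measure on $\R$. The norm of $L^2(\R,\gamma)$ is denoted by $\|\cdot\|$ and that of $\ell^p(\Z)$ by $\|\cdot\|_p$. The Hermite polynomials, defined by
\[
e^{tx-t^2/2}=\sum_{m\ge0}H_m(x)\,\frac{t^m}{m!},
\]
form an orthogonal basis of $L^2(\R,\gamma)$, with $\|H_m\|^2=m!$, $H_m'=mH_{m-1}$ and $H_m=xH_{m-1}-H_{m-1}'$. A function $f=\sum_{m}c_mH_m$ has Hermite rank $d$ if $c_d$ is its first nonzero coefficient. The space $\mathbb D^{1,2}(\R,\gamma)$ is the completion of the polynomials for the norm $(\|f\|^2+\|f'\|^2)^{1/2}$. By orthogonality, $f$ belongs to this space exactly when the series
\[
f'=\sum_{m\ge1}m\,c_mH_{m-1}
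\]
converges in $L^2(\R,\gamma)$. We are interested in the sums
\[
S_n(f):=\frac1{\sqrt n}\sum_{k=1}^nf(X_k),
\]
whose limit in distribution is described by the following classical result.

\begin{thm}[Theorem 1 in \cite{BM83}]\label{thm.bm}
Let $f=\sum_{m\ge d}c_mH_m\in L^2(\R,\gamma)$ have Hermite rank $d\ge1$, and let $\rho\in\ell^d(\Z)$. Then $S_n(f)$ converges in distribution to $\mathcal N(0,\sigma^2)$, where
\[
\sigma^2:=\sum_{m\ge d}m!\,c_m^2\sum_{k\in\Z}\rho(k)^m .
\]
\end{thm}

Convergence in the total variation distance
\[
d_{\mathrm{TV}}(Y,Z):=\sup_{A\in\mathcal B(\R)}|\mathbb P(Y\in A)-\mathbb P(Z\in A)|
\]
requires a further hypothesis, since it fails when $f$ takes finitely many values. For polynomials it follows from \cite{NP13}. Rates of convergence were obtained in \cite{KN19,NPY19,NZ21,NNP21}, under assumptions which include a finite fourth moment for $f'$. Angst, Dalmao and Poly then showed that a second moment is enough for convergence.

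\begin{thm}[Theorem 3 in \cite{ADP}]\label{thm.tv}
Let $f\in\mathbb D^{1,2}(\R,\gamma)$ have Hermite rank $d\ge1$. If $\rho\in\ell^d(\Z)$ and $\sigma^2>0$, then
\[
d_{\mathrm{TV}}\left(\frac{S_n(f)}{\sqrt{\var(S_n(f))}},\,\mathcal N(0,1)\right)\xrightarrow[n\to\infty]{}0 .
\]
\end{thm}

Their proof is the only one we know of in this generality. It applies Arcones' vector extension of Theorem \ref{thm.bm} \cite{Arc94} to two sharp gradients, defined on a doubled probability space. A Laplace transform argument then shows that a carr\'e du champ converges in probability. This is strengthened to convergence in $L^1$ by truncating the chaos expansion, repeating the argument and using hypercontractivity. Stein's method ends the proof.

The purpose of this note is to prove Theorem \ref{thm.tv} directly. Let $\mathcal H$ be the closed subspace of $L^2(\R,\gamma)$ spanned by the $H_m$ with $m\ge d-1$. For $u,v\in\mathcal H$, set
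\[
T_n(u,v):=\frac1n\sum_{k,\ell=1}^n\rho(k-\ell)\,u(X_k)\,v(X_\ell).
\]
We shall obtain Theorem \ref{thm.tv}, through Stein's equation and one integration by parts in $\R^n$, from the following law of large numbers.

\begin{thm}\label{thm.lln}
Let $d\ge 1$ and $\rho\in\ell^d(\Z)$. Then, for all $u,v\in\mathcal H$,
\[
\E\,\big|T_n(u,v)-\E[T_n(u,v)]\big|\xrightarrow[n\to\infty]{}0 .
\]
\end{thm}

The proof of Theorem \ref{thm.lln} rests on two observations.

\smallskip
\noindent $i)$ The form $T_n$ is nonnegative, so its $L^1$ norm is controlled by its mean. By density and bilinearity, we may take for $u$ and $v$ two Hermite polynomials, see Section \ref{sec.red}.

\smallskip
\noindent $ii)$ The variance of $T_n(u,v)$ then involves four Hermite polynomials whose degrees are equal in pairs. This forces the correlations to group into pairs as well, and H\"older's inequality applies, see Section \ref{sec.var}.

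\medskip
Only the textbook identities of Section \ref{sec.gauss} are taken for granted. In particular Theorem \ref{thm.bm} is not used, and it is recovered at the end.

Several ingredients come from earlier work. The combination of Stein's equation with Gaussian integration by parts is the method of Nourdin and Peccati \cite{NP09,NP12}. The variable $T_n(f',g)$ of Section \ref{sec.conc} is the one studied in \cite{KN19,NZ21,NNP21}, and \cite[Section 4]{KN19} expands its variance by the same moment formula as we do, but with four arbitrary degrees. The idea of working in $L^1$, where finite Hermite expansions give an approximation uniform in $n$, is that of \cite[Section 2.4]{ADP}. Treating Hermite components two at a time and separating small lags from large ones are familiar from \cite{NPP11} and \cite[Chapter 7]{NP12}. Our contribution is to notice that, once the $L^1$ approximation is performed first and on $T_n$ itself, the computation $ii)$ is all that is left to do.

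\section{Proof of the main result}

Throughout this section, $\rho\in\ell^d(\Z)$ and $K:=\sum_{k\in\Z}|\rho(k)|^d$.

\subsection{Two Gaussian identities}\label{sec.gauss}

The first identity is integration by parts. If $\Phi\in\mathcal C^1(\R^n)$ and its gradient have polynomial growth, then
\begin{equation}\label{eq.ibp}
\E[X_\ell\,\Phi(X_1,\dots,X_n)]=\sum_{k=1}^n\rho(k-\ell)\,\E[\partial_k\Phi(X_1,\dots,X_n)],\qquad 1\le \ell\le n.
\end{equation}
The second is the Gaussian Laplace transform. For indices $k_1,\dots,k_s$ and $r_{ij}:=\rho(k_i-k_j)$,
\begin{equation}\label{eq.gen}
\E\Big[\prod_{i=1}^s e^{t_iX_{k_i}-t_i^2/2}\Big]=\exp\Big(\sum_{i<j}r_{ij}t_it_j\Big).
\end{equation}
Differentiating at $t=0$, we see that $\E[\prod_iH_{a_i}(X_{k_i})]$ is $\prod_i a_i!$ times the coefficient of $\prod_it_i^{a_i}$ in the right hand side. For $s=2$, this is the orthogonality relation
\begin{equation}\label{eq.orth}
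\E[H_a(X_k)H_b(X_\ell)]=\mathbf 1_{a=b}\;a!\,\rho(k-\ell)^a .
\end{equation}

\subsection{Reduction to Hermite polynomials via positivity}\label{sec.red}

For $u\in\mathcal H$, Equation \eqref{eq.orth} gives $|\E[u(X_k)u(X_\ell)]|\le|\rho(k-\ell)|^{d-1}\|u\|^2$, and hence $\E[T_n(u,u)]\le K\|u\|^2$. As $(\rho(k-\ell))_{k,\ell\le n}$ is a covariance matrix, every realization of the bilinear form $T_n$ is symmetric and nonnegative. Two applications of the Cauchy--Schwarz inequality therefore yield
\begin{equation}\label{eq.cont}
\E|T_n(u,v)|\le\E\big[T_n(u,u)^{1/2}\,T_n(v,v)^{1/2}\big]\le K\,\|u\|\,\|v\|,\qquad u,v\in\mathcal H .
\end{equation}
Put $\overline T_n:=T_n-\E[T_n]$, and let $u_N,v_N$ be the Hermite expansions of $u,v$ truncated at degree $N$. By \eqref{eq.cont},
\[
\sup_{n\ge 1}\E\big|\overline T_n(u,v)-\overline T_n(u_N,v_N)\big|\le2K\big(\|u-u_N\|\,\|v\|+\|u\|\,\|v-v_N\|\big)\xrightarrow[N\to\infty]{}0 .
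\]
By bilinearity and symmetry, Theorem \ref{thm.lln} is thus a consequence of
\begin{equation}\label{eq.goal}
\var\big(T_n(H_{p-1},H_{q-1})\big)\xrightarrow[n\to\infty]{}0\qquad\text{for all integers } q\ge p\ge d .
\end{equation}

\subsection{Vanishing of the variance via H\"older's inequality}\label{sec.var}

Fix $q\ge p\ge d$, so that $\rho\in\ell^p(\Z)$. With $\mathbf k=(k_1,\dots,k_4)$ ranging over $\{1,\dots,n\}^4$ and $r_{ij}=\rho(k_i-k_j)$, the variance in \eqref{eq.goal} equals
\[
\frac1{n^2}\sum_{\mathbf k}r_{12}r_{34}\,\cov\big(H_{p-1}(X_{k_1})H_{q-1}(X_{k_2}),\,H_{p-1}(X_{k_3})H_{q-1}(X_{k_4})\big).
\]
By \eqref{eq.gen}, the summand is a constant multiple of the coefficient of $(t_1t_3)^{p-1}(t_2t_4)^{q-1}$ in
\[
r_{12}r_{34}\Big[\exp\Big(\sum_{i<j}r_{ij}t_it_j\Big)-\exp\big(r_{12}t_1t_2+r_{34}t_3t_4\big)\Big].
\]
It is therefore a finite linear combination, depending only on $p$ and $q$, of monomials $M=\prod_{i<j}r_{ij}^{m_{ij}}$. It suffices to show that $\sum_{\mathbf k}|M|=o(n^2)$ for each of them.

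Each $M$ contains $r_{12}$, $r_{34}$ and at least one of the four other $r_{ij}$. Hence the pairs $\{i,j\}$ with $m_{ij}\ge1$ form a \emph{connected} graph on $\{1,2,3,4\}$. Moreover, counting the powers of each $t_i$ gives
\[
m_{12}+m_{13}+m_{14}=m_{13}+m_{23}+m_{34}=p,\qquad m_{12}+m_{23}+m_{24}=m_{14}+m_{24}+m_{34}=q .
\]
So $m_{12}-m_{34}$ equals both $m_{23}-m_{14}$ and its opposite. It follows that $m_{12}=m_{34}$, $m_{14}=m_{23}$ and $m_{24}=m_{13}+q-p$, that is
\begin{equation}\label{eq.pair}
M=(r_{12}r_{34})^a\,(r_{13}r_{24})^b\,(r_{14}r_{23})^c\;r_{24}^{\,q-p},\qquad a+b+c=p .
\end{equation}
Each of the $p$ brackets in \eqref{eq.pair} involves two disjoint pairs of indices, so the sum of its $p$-th powers factorizes. For instance, for any $\alpha,\beta\in\ell^p(\Z)$,
\[
\sum_{\mathbf k}|\alpha(k_1-k_2)\,\beta(k_3-k_4)|^p\le n^2\,\|\alpha\|_p^p\,\|\beta\|_p^p .
\]
Let $M'$ be obtained from $M$ by replacing its $p+q$ copies of $\rho$ with sequences $\alpha_1,\dots,\alpha_{p+q}\in\ell^p(\Z)$. We bound each of the last $q-p$ factors using $\|\cdot\|_\infty\le\|\cdot\|_p$, and apply H\"older's inequality to the $p$ brackets, with all exponents equal to $p$. This gives
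\begin{equation}\label{eq.holder}
\sum_{\mathbf k}|M'|\le n^2\,\|\alpha_1\|_p\cdots\|\alpha_{p+q}\|_p .
\end{equation}

Now fix an integer $L\ge1$ and set $\rho_L(k):=\rho(k)\mathbf 1_{|k|>L}$. By connectedness, at most $n(2L+1)^3$ tuples $\mathbf k$ satisfy $|k_i-k_j|\le L$ for every factor $r_{ij}$ of $M$, and each of them contributes $|M|\le1$. For any other tuple, one of the $p+q$ copies of $\rho$ can be replaced with $\rho_L$ without changing the value of $M$. By \eqref{eq.holder},
\[
\frac1{n^2}\sum_{\mathbf k}|M|\le\frac{(2L+1)^3}{n}+(p+q)\,\|\rho\|_p^{p+q-1}\,\|\rho_L\|_p .
\]
Letting $n\to\infty$ and then $L\to\infty$ proves \eqref{eq.goal}, and with it Theorem \ref{thm.lln}. \qed

\subsection{Conclusion}\label{sec.conc}

It remains to deduce Theorem \ref{thm.tv}. This step is standard, and we include the details for completeness. Let $f=\sum_{m\ge d}c_mH_m\in\mathbb D^{1,2}(\R,\gamma)$ and set
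\[
g:=\sum_{m\ge d}c_mH_{m-1},\qquad F_n:=S_n(f),\qquad\sigma_n^2:=\var(F_n).
\]
Both $f'$ and $g$ belong to $\mathcal H$. By \eqref{eq.orth} and dominated convergence,
\begin{equation}\label{eq.mean}
\E[T_n(f',g)]=\sigma_n^2=\sum_{m\ge d}m!\,c_m^2\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\rho(k)^m\xrightarrow[n\to\infty]{}\sigma^2 .
\end{equation}
Next, for every $\phi\in\mathcal C^1(\R)$ with $\phi$ and $\phi'$ bounded,
\begin{equation}\label{eq.kernel}
\E[F_n\,\phi(F_n)]=\E[\phi'(F_n)\,T_n(f',g)].
\end{equation}
Indeed, if $f$ is a polynomial, then $f=xg-g'$, and \eqref{eq.ibp} applied to $g(X_\ell)\phi(F_n)$ reads
\[
\E[f(X_\ell)\phi(F_n)]=\frac1{\sqrt n}\sum_{k=1}^n\rho(k-\ell)\,\E[\phi'(F_n)f'(X_k)g(X_\ell)].
\]
Summing over $\ell$ gives \eqref{eq.kernel}. For general $f$, apply this to the truncation $f_N$ and let $N\to\infty$ with $n$ fixed. Then $S_n(f_N)\to F_n$ in $L^2$ and, by \eqref{eq.cont}, $T_n((f_N)',g_{N-1})\to T_n(f',g)$ in $L^1$. As $\phi$ and $\phi'$ are bounded and continuous, the identity passes to the limit.

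Let $h:\R\to[0,1]$ be continuous and let $\bar h:=h-\int h\,d\gamma$. Stein's equation $\psi'(x)-x\psi(x)=\bar h(x)$ has the $\mathcal C^1$ solution
\[
\psi(x)=e^{x^2/2}\int_{-\infty}^x\bar h(y)e^{-y^2/2}\,dy=-e^{x^2/2}\int_x^{\infty}\bar h(y)e^{-y^2/2}\,dy .
\]
We have $|\psi(x)|\le e^{x^2/2}\int_{|x|}^\infty e^{-y^2/2}dy\le\min(\sqrt{\pi/2},1/|x|)$, and so $|\psi'|\le2$. For $n$ large enough that $\sigma_n>0$, Equation \eqref{eq.kernel} with $\phi=\psi(\cdot/\sigma_n)$ gives
\[
\E\big[\bar h(F_n/\sigma_n)\big]=\E\Big[\psi'(F_n/\sigma_n)\Big(1-\frac{T_n(f',g)}{\sigma_n^2}\Big)\Big].
\]
By regularity of finite Borel measures, the total variation distance can be computed with continuous $[0,1]$-valued test functions in place of indicators. Hence
\[
d_{\mathrm{TV}}\big(F_n/\sigma_n,\,\mathcal N(0,1)\big)\le\frac2{\sigma_n^2}\,\E\big|T_n(f',g)-\sigma_n^2\big| .
\]
Since $\sigma^2>0$, the right hand side tends to zero by \eqref{eq.mean} and Theorem \ref{thm.lln}. This proves Theorem \ref{thm.tv}. \qed

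\medskip
Finally, Theorem \ref{thm.bm} is a by-product. The convergence $\sigma_n^2\to\sigma^2$ only needs $f\in L^2(\R,\gamma)$, and it settles the case $\sigma=0$. If $\sigma>0$, the limit variances of the polynomials $f_N$ tend to $\sigma^2$, so Theorem \ref{thm.tv} applies to $f_N$ for large $N$. One then lets $N\to\infty$, using the bound $\E[S_n(f-f_N)^2]\le K\|f-f_N\|^2$ given by \eqref{eq.orth}.

\end{document}
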